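\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Order and finite-size scaling of criticality and hidden criticality in multi-species Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of a trapped $K$-species condensate is studied near a point where the interaction matrix, or one of its sub-matrices, is singular. The kinetic energy is retained, and the masses and the anisotropic harmonic traps are arbitrary. We prove a finite-size scaling law at a simple singular point, for a cloud with no other domain wall. In the Thomas-Fermi limit the transition is generically of second order, with an explicit jump of the susceptibility. For $N$ atoms it is rounded over a window of couplings of width $N^{-4/15}$, and the energy acquires a term of order $N^{13/15}$. The scaling function is given by a one-dimensional problem which is the same for criticality and for hidden criticality. A first-order transition occurs when buoyancy is absent, and its window is at most of order $N^{-4/5}\ln N$.
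\end{abstract}

\maketitle

\section{Introduction}

Mixtures of Bose-Einstein condensates (BEC) can be tuned from mixing to separation. For two species the threshold $c_{12}^2=c_{11}c_{22}$ has been known since the first studies \cite{ho,ao}. The uniform $K$-species gas is treated in \cite{ru}. For trapped gases, Liu, He and Bao \cite{lhb,lhb3} solved the coupled Gross-Pitaevskii equations under the Thomas-Fermi approximation (TFA) by linking local solutions according to a chosen design. They attributed a full-state transition (criticality) to the singularity of the interaction matrix, and a partial-state transition (hidden criticality) to that of a sub-matrix. They argued that both involve a sudden change of the state, and that both survive beyond the TFA.

Results that include the kinetic energy are available for two species, on the miscible side \cite{ans,gallo} and on the immiscible side \cite{gr,gm,cps}. The interface tension near the threshold is also known \cite{ao,bar,gm}. The closest rigorous work is that of Goldman and Merlet \cite{gm}. For a planar mixture with $c_{11}\ne c_{22}$, at or above the threshold, they proved that the densities lie within $O(\eps^{1/2})$ of the TFA in $L^1$, where $\eps^2$ multiplies the kinetic energy. Numerical work has examined the crossover in a trap \cite{lee}, its symmetric version \cite{bis}, and interfaces held by a potential gradient \cite{suz}. We know of no derivation of the ground-state energy through the singular point, even for $K=2$.

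This paper gives such a derivation for any $K$. The aim is to decide which singular points matter, what the order of the transition is, and what remains of it at finite particle number. The main result is the Theorem of Sec.~V. Its length scale $\eps^{2/3}$ arises from the same balance as the surface thickness of a single condensate \cite{dps}. Its proof follows the usual scheme for phase boundaries, with a lower bound along normal lines and a matching trial state \cite{mod}.

\section{The Gross-Pitaevskii energy and the local ground states}

Species $i$ has $N\nu_i$ atoms of mass $m_i$ in the trap $V_i=\frac12\sum_l\gamma_{il}x_l^2$. The numbers $\nu_i,m_i,\gamma_{il}$ are positive and fixed, and $N$ is large. The symmetric matrix of strengths is $[c_{ij}]=G+tB$, where $t$ is the tuning parameter. We assume stability against collapse: $\rho\cdot G\rho\ge c_0|\rho|^2$ for all vectors $\rho\ge0$, with $c_0>0$.

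Starting from oscillator units, we measure lengths in $N^{1/5}$, densities in $N^{2/5}$ and the total energy in $N^{7/5}$. The energy becomes
\begin{equation}
\mathcal E_{\eps,t}=\int_{\R^3}\Big[\eps^2\sum_i\frac{|\nabla u_i|^2}{2m_i}+V\cdot\rho+\frac12\rho\cdot(G+tB)\rho\Big]dx,\qquad \eps=N^{-2/5},
\end{equation}
with $u_i\ge0$, $\rho_i=u_i^2$ and $\int\rho_i=\nu_i$. Its minimum is denoted by $E(\eps,t)$. For $\eps>0$ and small $t$, minimizers exist by the direct method and solve the coupled Gross-Pitaevskii equations. The TFA is the case $\eps=0$. The observable conjugate to $t$ is $I[\rho]=\frac12\int\rho\cdot B\rho$. We write $E_c=E(0,0)$.

For $h\in\R^K$, define the pressure
\begin{equation}
p(h)=\max_{\rho\ge0}\big(h\cdot\rho-\tfrac12\rho\cdot G\rho\big).
\end{equation}
The maximizers are called local ground states. They form a compact set $M(h)$, which is upper semicontinuous in $h$. Each satisfies
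\begin{equation}
w:=G\rho-h\ge0,\qquad w_i\rho_i=0 .
\end{equation}
Given chemical potentials $\mu$, put $h(x)=\mu-V(x)$ and
\[
W(x,\rho)=p(h(x))-h(x)\cdot\rho+\tfrac12\rho\cdot G\rho\ \ge0,\qquad D(\mu)=\mu\cdot\nu-\int p(h(x))\,dx .
\]
Every normalized $\rho$ satisfies $\mathcal E_{0,0}=D(\mu)+\int W$. The following duality argument, of the type used in \cite{ap}, removes the need for a design.

\begin{proposition}\label{tf}
$D$ has a maximum point $\mu$, and $D(\mu)=E_c$. The ground states at $\eps=t=0$ are exactly the normalized densities with $\rho(x)\in M(h(x))$ almost everywhere (a.e.).
\end{proposition}

\begin{proof}
$D$ is concave. Since $p(h)\ge\max(h_i,0)^2/(2G_{ii})$, it tends to $-\infty$ as $|\mu|\to\infty$. At a maximum point, the one-sided derivative in any direction $k$ gives $k\cdot\nu\le\int\max_{\rho\in M(h(x))}k\cdot\rho\,dx$. The right side is the support function of the set of integrals of measurable selections from $M(h(x))$. By Aumann's theorem \cite{au}, this set is convex and compact for any measurable, compact-valued, integrably bounded correspondence on a nonatomic measure space. Hence it contains $\nu$, and some normalized $\rho$ has $W=0$ a.e.
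\end{proof}

If a local ground state contains exactly the species in a set $\sigma$, the second-order condition for a maximum requires the sub-matrix $G_\sigma$ to be positive semidefinite. This is a selection rule: a domain occupied by $\sigma$ can reach a singular point only through the \emph{lowest} eigenvalue of $G_\sigma$.

We fix $\mu$ as in Proposition~\ref{tf}, and a unit vector $e$ with $e\cdot Be<0$. The assumptions on the singular point are as follows.
\begin{itemize}
\item[(A1)] For each $x$ there is a set $T$ of species such that $G_T$ is positive semidefinite with kernel contained in $\R e$, and $w_j>0$ on $M(h(x))$ for all $j\notin T$. Vectors on $T$ are extended by zeros.
\item[(A2)] $e\cdot\mu\ne0$.
\item[(A3)] For a.e.\ $x$, all $\rho_i+w_i$ are positive on $M(h(x))$.
\end{itemize}
Condition (A1) holds automatically, with $T=\{1,\dots,K\}$, if $G$ is positive semidefinite with kernel $\R e$. This is the full-state transition. It also allows hidden criticality with $\det G\ne0$ (Example 2). The side $t<0$ is the miscible one.

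Given (A1), the other two conditions hold whenever $\mu$ avoids finitely many hyperplanes. Indeed, the proof of Feature I below shows that each $w_j$ is piecewise a polynomial in $x$. Failure of (A3) makes one of these polynomials vanish identically for an absent species, and at $x=0$ this is a nontrivial linear relation for $\mu$.

\section{Two features of the local ground states}

Fix a closed ball $\Omega$, centered at the origin, outside which all $h_i(x)\le-1$. Positive constants $c,C$ may change from line to line.

\medskip\noindent\textit{Feature I: The density can jump only along $e$.}
Under (A1) there are $r_0,L>0$ such that, for every $x$, the following holds in the ball $|h-h(x)|\le r_0$.
\begin{itemize}
\item If $e\cdot h\ne0$, then $M(h)=\{\nabla p(h)\}$, and $\nabla p$ is $L$-Lipschitz in each half-ball $\pm e\cdot h>0$.
\item If $e\cdot h=0$, then $M(h)$ is the segment between the one-sided limits $\rho^\pm$ of $\nabla p$, and $\Delta:=\rho^+-\rho^-=\ell e$ with $\ell\ge0$.
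\item If $\ell>0$, some species with $e_i>0$ is absent from $\rho^-$, and some species with $e_j<0$ is absent from $\rho^+$.
\end{itemize}

\begin{proof}
By upper semicontinuity, the set $T$ of (A1) serves in a neighborhood of $h(x)$. The size of this neighborhood can be taken uniform, by compactness in $\Omega$ and because $M=\{0\}$ outside. There, $M(h)$ is the solution set of the concave problem on $T$. Two solutions differ by a null vector of $G_T$ orthogonal to $h$. So for $e\cdot h\ne0$ the solution is unique, is continuous in $h$, and equals $\nabla p$.

Let $\sigma$ be its support, so that $G_\sigma\rho_\sigma=h_\sigma$. A null vector of $G_\sigma$ would be a null vector of $G_T$, which would force $e\cdot h=0$. Thus $\rho_\sigma=G_\sigma^{-1}h_\sigma$. A continuous selection from finitely many linear maps is Lipschitz on a convex set.

For $e\cdot h=0$, $M(h)$ is a segment parallel to $e$, possibly a point. Adding the optimality inequalities at $h$ and $h+re$ gives $r\,e\cdot(\nabla p(h+re)-\rho)\ge0$ for all $\rho\in M(h)$. Hence the one-sided limits are the endpoints. If $\ell>0$, the maximized function is constant on the whole line, so the segment ends only where a density reaches zero.
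\end{proof}

In the rest of Secs.~III--V we assume (A1)--(A3). Put $\xi(x)=e\cdot h(x)$ and $Q=\{\xi=0\}$. On $Q$ we have $x\cdot\nabla\xi=-2e\cdot\mu\neq0$, so $Q$ is a smooth surface with normal $n=\nabla\xi/|\nabla\xi|$. The TFA ground state at $t=0$ is therefore unique. We call it $\rho^0$, and put $I_c=I[\rho^0]$. It is Lipschitz on each side of $Q$ and jumps across the bounded surface
\[
\Gamma=\{y\in Q:\ell(y)>0\},
\]
the \emph{critical wall}. The wall need not be closed and may meet the edge of the cloud.

Let $\Lambda(x)\ge0$ be $G_\sigma^{-1}$ padded with zeros, where $\sigma$ is the support of $\rho^0(x)$. By (A3), for a.e.\ $x$ the function $p$ is quadratic near $h(x)$, with Hessian $\Lambda(x)$.

\medskip\noindent\textit{Feature II: Deviations are cheap only near $Q$.}
Let $x\notin Q$, $\rho\ge0$ and $v=\rho-\rho^0(x)$. Then $W\ge c(x)|v|^2$ with $c(x)>0$. Moreover, for every $C_0$ there is a $C$ such that, for small $\eta>0$,
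\begin{equation}\label{cost}
W-C_0\eta\,(|v|+|v|^2)\ \ge\ -C\eta^2\,\mathbf 1_\Omega-C\eta\,\mathbf 1_{\Omega\cap\{|\xi|<C\eta\}} .
\end{equation}

\begin{proof}
The definition of $p$ gives, for every $k$,
\begin{equation}\label{fen}
W(x,\rho)\ge p(h(x))-p(h(x)+k)+k\cdot\rho .
\end{equation}
For $|k|\le\min(|\xi|,r_0)$ the right side is at least $k\cdot v-L|k|^2/2$, by Feature I. Taking $k$ parallel to $v$ yields
\[
W\ge\tfrac12|v|\min(|v|/L,\ |\xi|,\ r_0).
\]
In addition, $W\ge c|v|^2$ in $\Omega$ once $|v|\geq C_1$ for a large constant $C_1$, and $W\ge|v|+c_0|v|^2/2$ outside $\Omega$. These bounds give the first claim, and reduce (\ref{cost}) to $x\in\Omega$, $|v|\le C_1$. There the subtracted term is at most $C'\eta|v|$. If $|\xi|\ge2C'\eta$, then either $W\ge C'\eta|v|$ or $W\ge|v|^2/(2L)$, so the left side is at least $-LC'^2\eta^2/2$. Otherwise it is at least $-C'C_1\eta$.
\end{proof}

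\section{The critical wall and its profile}

Fix $y\in\Gamma$. Inside the wall the composition will be $\rho(s)=\rho^-+s\Delta$ with $0\le s\le1$. Define
\begin{equation}
f=\ell\,|\nabla\xi|,\qquad \beta=-\tfrac12\Delta\cdot B\Delta>0,\qquad
A(s)=\sum_{i:\,\Delta_i\ne0}\frac{\Delta_i^2}{8m_i\,\rho_i(s)},\qquad a(s)=s(1-s)A(s).
\end{equation}
Here $f$ is the buoyancy force per unit volume. By Feature I, $A$ has simple poles at $0$ and $1$, so $a$ is continuous and positive on $[0,1]$. Since $\rho_i(s)\ge s(1-s)|\Delta_i|$, we also have $a\le C\ell$.

Let $H$ be the unit step function. For $\kappa\ge0$ and $\lambda\in\R$, put
\begin{equation}\label{J}
J[s]=\int_\R\big[\kappa A(s)s'^2+f|z|\,|s-H(z)|+\lambda s(1-s)\big]dz,\qquad F_y(\kappa,\lambda)=\inf J .
\end{equation}
The infimum runs over $s=\sin^2\theta$, $0\le\theta\le\pi/2$, with $\int|z||s-H|<\infty$. For $\kappa>0$ we require $\theta\in H^1_{\rm loc}$, and $As'^2$ means $4a\theta'^2$. By cutting off and mollifying, the infimum can be restricted to smooth $\theta$ that are constant for large $|z|$.

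Three facts are immediate. First, rescaling $z$ gives $F_y(\eta^3\kappa,\eta\lambda)=\eta^2F_y(\kappa,\lambda)$. Second, pointwise minimization gives
\begin{equation}\label{F0}
F_y(0,\lambda)=-\frac{\min(\lambda,0)^2}{6f}.
\end{equation}
Third, let $\zeta[s]=\int(s-H)\,dz$. Replacing $s(z)$ by $s(z+\alpha)$ adds $\alpha$ to $\zeta$ and $f(\alpha\zeta+\alpha^2/2)$ to $J$. Thus $J-f\zeta^2/2$ is translation invariant, and
\begin{equation}\label{shift}
J[s]\ge F_y+\tfrac12f\zeta[s]^2 .
\end{equation}

\begin{proposition}\label{wall}
For $\kappa>0$ and every $\lambda$, $J$ has a unique minimizer, and it is strictly increasing. $F_y$ is real analytic in $\lambda$, with
\begin{equation}\label{curv}
\partial_\lambda F_y>0,\qquad -\frac1{3f}\le\partial_\lambda^2F_y<0 .
\end{equation}
With $a_1=(\int_0^1\sqrt a\,ds)^2$ and $a_2=\int_0^1a\,ds$,
\begin{equation}\label{two}
\sup_{q>0}\Big[2\sqrt{\kappa a_1q}-\frac{(q-\lambda)^2}{6f}\Big]\le F_y\le\inf_{d>0}\Big[\frac{\kappa a_2}d+\lambda d+\frac{\pi^2fd^2}6\Big].
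\end{equation}
Finally, $F_y+\lambda^2/(6f)\to0$ as $\lambda\to-\infty$, and $F_y-2\sqrt{\kappa a_1\lambda}\to0$ as $\lambda\to+\infty$.
\end{proposition}

\begin{proof}
(1) \emph{Existence.} Put $\vartheta=\int_0^s\sqrt A\in[0,\vartheta_1]$ and write $s=S(\vartheta)$. Because the poles of $A$ are simple, $S$ extends by reflection to an analytic periodic function with $S''(0)>0>S''(\vartheta_1)$. The first term of $J$ becomes $\kappa\vartheta'^2$.

Let $X$ be the Hilbert space with squared norm $\int[\varphi'^2+(1+|z|)\varphi^2]$, and let $\vartheta_*$ be a smooth step from $0$ to $\vartheta_1$. Then $J$ is analytic on $\vartheta_*+X$, and folding $\vartheta$ into $[0,\vartheta_1]$ does not change it. For $|z|>2|\lambda|/f$ its potential terms are at least $c|z|(\vartheta-\vartheta_1H)^2$. The direct method gives a minimizer, which solves
\begin{equation}\label{EL}
2\kappa\vartheta''=S'(\vartheta)\,[\lambda(1-2S(\vartheta))-fz].
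\end{equation}

(2) \emph{Uniqueness and monotonicity.} The pointwise minimum and maximum of two profiles have the same total $J$ as the two profiles. For two minimizers, both are therefore minimizers. By (\ref{shift}) both have $\zeta=0$, so they coincide.

For $\alpha>0$, the translate $s_\alpha=s(\cdot+\alpha)$ of the minimizer minimizes $J-f\alpha\zeta$. With $s_-=\min(s,s_\alpha)$ and $s_+=\max(s,s_\alpha)$,
\[
J[s_-]+(J-f\alpha\zeta)[s_+]\le J[s]+(J-f\alpha\zeta)[s_\alpha].
\]
Hence $s_-=s$, and $s$ is nondecreasing. Uniqueness for the initial value problem of (\ref{EL}) gives $0<\vartheta<\vartheta_1$. At a zero of $\vartheta'$ we would have $\vartheta'''\ge0$, whereas (\ref{EL}) gives $2\kappa\vartheta'''=-fS'<0$ there. So $\vartheta'>0$.

(3) \emph{Analyticity.} The Hessian of $J$ at the minimizer is a Schr\"odinger operator $\mathcal L$ whose potential grows like $|z|$ at both ends. Differentiating (\ref{EL}) gives $\mathcal L\vartheta'=fS'(\vartheta)>0$. Pairing this with the positive, rapidly decaying lowest eigenfunction shows that the lowest eigenvalue is positive. Thus the Hessian is coercive on $X$, and the implicit function theorem gives a locally unique analytic branch of solutions.

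As $\lambda'\to\lambda$, the minimizers converge weakly in $\vartheta_*+X$, by uniqueness. The first two terms of $J$ are separately lower semicontinuous and their sum converges, so the convergence is strong. The minimizers therefore lie on the branch. It follows that $F_y$ is analytic, that $\partial_\lambda F_y=\int s(1-s)\,dz>0$, and that $\partial^2_\lambda F_y=-\langle g,\mathcal L^{-1}g\rangle<0$ with $g=S'(1-2S)$.

(4) \emph{Bounds.} We describe an increasing profile by its inverse $z=Z(s)$, a device known from the theory of fronts \cite{car}. The admissible $Z$ are the square-integrable $C^1$ bijections $(0,1)\to\R$ with $Z'>0$. They form a convex set that contains the minimizer. We have $\int|z||s-H|\,dz=\frac12\int Z^2ds$ and $\int s(1-s)\,dz=\int(2s-1)Z\,ds$. Hence
\begin{equation}\label{hod}
J+\frac{\lambda^2}{6f}=\int_0^1\Big[\frac{\kappa A}{Z'}+\frac f2\Big(Z+\frac\lambda f(2s-1)\Big)^2\Big]ds .
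\end{equation}
The right side is jointly convex in $(Z,\lambda)$. So $F_y+\lambda^2/(6f)$ is convex, which completes (\ref{curv}).

The upper bound in (\ref{two}) is the value at $Z=d\ln[s/(1-s)]$. For the lower bound, use $\kappa As'^2+qs(1-s)\ge2\sqrt{\kappa qa}\,|s'|$ and apply (\ref{F0}) to the remainder.

For $\lambda\to-\infty$, the choice $Z=|\lambda|(2s-1)/f+|\lambda|^{-1}\ln[s/(1-s)]$ makes (\ref{hod}) of order $\ln|\lambda|/|\lambda|$. For $\lambda\to+\infty$, the choice $Z'=\sqrt{\kappa a/\lambda}/[s(1-s)]$, $Z(\frac12)=0$, gives $J=2\sqrt{\kappa a_1\lambda}+O(1/\lambda)$. The matching lower bound is (\ref{two}) with $q=\lambda$.
\end{proof}

Now integrate over the wall, with surface element $dy$:
\begin{equation}\label{Phi}
\Psi(\kappa,\tau)=\int_\Gamma F_y(\kappa,\beta\tau)\,dy,\qquad \Phi(\tau)=\Psi(1,\tau),\qquad
\chi_*=\int_\Gamma\frac{\beta^2}{3f}\,dy=\frac{(e\cdot Be)^2}{12}\int_\Gamma\frac{\ell^3}{|\nabla\xi|}\,dy .
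\end{equation}
The integrand of $\Psi$ is bounded on $\Gamma$, by (\ref{F0}) and (\ref{two}). By scaling,
\begin{equation}
\Psi(\eps^2,t)=\eps^{4/3}\,\Phi(t/\eps^{2/3})\quad(\eps>0),\qquad \Psi(0,t)=-\tfrac12\chi_*\min(t,0)^2 .
\end{equation}
$\Psi$ is concave and upper semicontinuous, and $\Psi(\kappa,\tau)\ge\Psi(0,\tau)$. It is therefore continuous up to $\kappa=0$.

If $\Gamma$ is not empty, Proposition~\ref{wall} and dominated convergence show that $\Phi$ is $C^2$, with
\begin{gather}
\Phi(0)>0,\qquad\Phi'>0,\qquad-\chi_*\le\Phi''<0,\label{prop}\\
\Phi(\tau)=-\tfrac12\chi_*\tau^2+o(1)\quad(\tau\to-\infty),\qquad
\Phi(\tau)\sim2\sqrt\tau\int_\Gamma\sqrt{a_1\beta}\,dy\quad(\tau\to+\infty).\label{tails}
\end{gather}
For the first limit the dominating function is $F_y(1,0)$, because a convex function that vanishes at $-\infty$ is nondecreasing. For the second it comes from (\ref{two}) with $d=\tau^{-1/2}$. In spherical traps $F_y$ does not depend on $y$, and $\Phi$ is analytic.

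\section{Linking the wall to the bulk: the scaling law}

For $\delta\in\R^K$, put $b=B\rho^0-\delta$ in the bulk and $\bar b=\frac12B(\rho^++\rho^-)-\delta$ on $Q$. The regular part of the susceptibility is
\begin{equation}\label{chi}
\chi=\min_\delta\Big\{\int b\cdot\Lambda b\,dx+\int_\Gamma\frac{\ell\,(e\cdot\bar b)^2}{|\nabla\xi|}\,dy\Big\}.
\end{equation}
We fix a minimizing $\delta$ of this nonnegative quadratic function. It satisfies
\begin{equation}\label{mass}
\int\Lambda b\,dx+\int_\Gamma\Delta\,\frac{e\cdot\bar b}{|\nabla\xi|}\,dy=0 .
\end{equation}

\begin{theorem}
Assume (A1)--(A3), and put $\eta=|t|+\eps^{2/3}$. As $\eps\ge0$ and $t$ tend to zero in any manner,
\begin{equation}\label{main}
E(\eps,t)=E_c+I_c\,t-\tfrac12\chi t^2+\Psi(\eps^2,t)+o(\eta^2).
\end{equation}
Every ground state satisfies
\begin{equation}\label{obs}
I[\rho]=I_c-\chi t+\partial_t\Psi(\eps^2,t)+o(\eta),\qquad \int\big(|\rho-\rho^0|+|\rho-\rho^0|^2\big)dx\le C\eta .
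\end{equation}
\end{theorem}

\begin{proof}
Put $P(\rho)=\frac12\rho\cdot B\rho-\delta\cdot\rho$. For a normalized state,
\begin{equation}\label{id}
\mathcal E_{\eps,t}-E_c-I_ct=\int\Big[\eps^2\sum_i\frac{|\nabla u_i|^2}{2m_i}+U\Big]dx,\qquad U=W+t\,[P(\rho)-P(\rho^0)].
\end{equation}
With $v=\rho-\rho^0$ we have $P(\rho)-P(\rho^0)=b\cdot v+\frac12v\cdot Bv$. Hence $U$ is bounded below by the right side of (\ref{cost}).

It suffices to consider sequences with $t/\eta\to\tau$ and $\eps^2/\eta^3\to\kappa$. By the scaling and continuity of $\Psi$, we must show that the minimum of (\ref{id}), divided by $\eta^2$, tends to $-\frac12\chi\tau^2+\Psi(\kappa,\tau)$.

(1) \emph{Coordinates near the wall.} Let $Q_0=Q\cap2\Omega$ and write $x=y+\eta z\,n(y)$ with $y\in Q_0$. For $|z|<\eta^{-1/2}$ the volume element is $\eta(1+O(\sqrt\eta))\,dz\,dy$. For bounded $z$, Feature I gives
\begin{equation}\label{loc}
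\frac U\eta=\frac{W(y,\rho)}\eta-z\,\partial_nh\cdot(\rho-\rho^\pm)+\frac t\eta\,[P(\rho)-P(\rho^\pm)]+O(\eta)(1+|\rho|),
\end{equation}
where $\pm$ is the sign of $z$. On the segment $\rho=\rho(s)$ the first term vanishes, and the next two tend to
\begin{equation}\label{lim}
f|z|\,|s-H|+\beta\tau\,s(1-s)+\tau(\Delta\cdot\bar b)(s-H).
\end{equation}

(2) \emph{Lower bound in the bulk.} Take any normalized sequence, and drop the kinetic energy outside the layer $|z|<\eta^{-1/2}$. There $U/\eta^2\ge-C\mathbf 1_\Omega$, by (\ref{cost}).

For fixed $x\notin Q$, Feature II gives $U\ge(1-C_x\eta)W+t\,b\cdot v$. For a.e.\ $x$, (\ref{fen}) gives $W\ge k\cdot v-\frac12k\cdot\Lambda k$ for small $k$. Choosing $k=-tb/(1-C_x\eta)$, we obtain
\[
\liminf U/\eta^2\ge-\tfrac12\tau^2\,b\cdot\Lambda b .
\]
By Fatou's lemma the bulk contributes at least $-\frac12\tau^2\int b\cdot\Lambda b$.

(3) \emph{Lower bound in the layer.} Keep only the normal derivatives. The contribution, divided by $\eta^2$, is $\int_{Q_0}Y_\eta\,dy$, where
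\[
Y_\eta(y)=\int_{|z|<\eta^{-1/2}}\Big[\frac{\eps^2}{\eta^3}\sum_i\frac{(\partial_zu_i)^2}{2m_i}+\frac U\eta\Big](1+O(\sqrt\eta))\,dz .
\]
By (\ref{cost}), $U/\eta\ge-C\eta-C\mathbf 1_{\{|z|<R_0\}}$ for some $R_0$. Hence $Y_\eta\ge-C$, and for $R\ge R_0$ the part $|z|>R$ is at least $-C\sqrt\eta$.

Fix $y$ and a subsequence on which $Y_\eta(y)$ tends to its lower limit, which we may assume finite. Since $W(y,\rho)\ge c|\rho|^2-C$, Eq.~(\ref{loc}) shows that on each interval $[-R,R]$ the kinetic term is bounded and $\int W(y,\rho)\,dz=O(\eta)$.

If $\kappa>0$, a further subsequence of $u$ converges weakly in $H^1_{\rm loc}$ and locally uniformly. The limit has $W(y,\rho)=0$, so it is of the form $\rho(s(z))$. For $\ell>0$, the last part of Feature I shows that $\sqrt s$ and $\sqrt{1-s}$ lie in $H^1_{\rm loc}$. The limiting kinetic density is $\kappa As'^2$.

If $\kappa=0$, we instead drop the kinetic term and minimize (\ref{loc}) at each $z$. The minimizers accumulate on the segment, so Fatou's lemma gives a lower bound by the integral of (\ref{lim}), with $s(z)$ its pointwise minimizer.

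In both cases we then let $R\to\infty$. For $y\in\Gamma$, with $\lambda=\beta\tau$ in $J$, Eq.~(\ref{shift}) gives
\[
\liminf Y_\eta(y)\ge J[s]+\tau(\Delta\cdot\bar b)\,\zeta[s]\ge F_y(\kappa,\beta\tau)-\frac{\tau^2\ell\,(e\cdot\bar b)^2}{2|\nabla\xi|}.
\]
For $y\notin\Gamma$ the lower limit is nonnegative. Fatou's lemma in $y$, together with step (2), proves the lower bound in (\ref{main}).

(4) \emph{The trial state.} Fix a tolerance $\alpha>0$. For a fixed smooth profile, $J$ is continuous in $y\in\Gamma$. So $F_y$ is the infimum over one countable family of smooth profiles, each constant for large $|z|$. Finitely many of them achieve $\Psi$ to within $\alpha$, each being used on a measurable piece of $\Gamma$. Shrink the pieces to disjoint compact sets, and interpolate the angles $\theta$ with a smooth partition of unity. On the remaining small area, $J$ stays bounded.

Next, translate the profile at each $y$ by a Lipschitz function of $y$, which leaves $J-f\zeta^2/2$ unchanged. We obtain a Lipschitz function $\theta(y,z)$ on $Q_0\times\R$, with $s=\sin^2\theta=H$ for $|z|\ge R$, such that
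\begin{equation}\label{trial}
\zeta=-\tau\,\frac{e\cdot\bar b}{|\nabla\xi|},\qquad\int_\Gamma\big(J-\tfrac12f\zeta^2\big)dy\le\Psi(\kappa,\tau)+2\alpha .
\end{equation}

Let $O_i=\{x\notin Q:\rho^0_i>0\}$, a nonempty open set. Choose $\psi_i\in C_c^\infty(O_i)$ with integral $1$. Choose $\varphi_i\in C_c^\infty(O_i)$ within $\alpha$ of $-\tau(\Lambda b)_i$ in $L^2$, and with the same integral. Define
\[
\tilde\rho=(1-s)\,\rho^0(y-\eta|z|n)+s\,\rho^0(y+\eta|z|n)\quad\text{for }|z|<R,
\]
and $\tilde\rho=\rho^0$ elsewhere. This function is Lipschitz with compact support. The trial state is
\[
\rho_i=u_i^2=\min(\tilde\rho_i,\ \tilde\rho_i^2/\eta)+\eta\,(\varphi_i+k_i\psi_i),
\]
where $k_i$ is fixed by normalization.

The minimum changes $\tilde\rho_i$ by at most $\eta$, and only on the set $\{0<\tilde\rho_i<\eta\}$, whose volume tends to zero. The layer adds the mass $\eta\int_\Gamma\Delta\zeta\,dy+o(\eta)$. By (\ref{mass}) this cancels $\eta\int\varphi$, so $k_i\to0$. In particular $\rho_i\ge0$ for small $\eta$.

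(5) \emph{Its energy in the bulk.} Outside the layer $|z|<R$, the vector $v$ involves only species present in $\rho^0$. Hence $W=\frac12v\cdot Gv$. Also $v/\eta$ is bounded, is supported in $\Omega$, and tends to $\varphi$ a.e. So the bulk part of $\eta^{-2}\int U$ tends to
\[
\int\big(\tfrac12\varphi\cdot G\varphi+\tau b\cdot\varphi\big)=-\tfrac12\tau^2\int b\cdot\Lambda b+O(\alpha).
\]
The bulk kinetic energy, divided by $\eta^2$, is at most $C\sum_i\int_{O_i}\eta/\max(\rho_i^0,\eta)$. This tends to zero by dominated convergence.

(6) \emph{Its energy in the layer.} Here $\rho=\rho(s)+r$ with $r=O(\eta)$, and
\[
W(y,\rho)=w\cdot r+\tfrac12r\cdot Gr,\qquad w=G\rho(s)-h(y).
\]
If $w_j>0$, then $w_j>0$ on the whole segment. This follows from (A1) for $j\notin T$, and from $G_T\Delta=0$ for $j\in T$. Species $j$ is then absent from $\rho^0$ near $y$, and $r_j=0$ for small $\eta$. Thus $W(y,\rho)/\eta$ is bounded and tends to zero pointwise. By (\ref{loc}), $U/\eta$ converges boundedly to (\ref{lim}).

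For the kinetic term, put $\Delta^\eta=\rho^0(y+\eta|z|n)-\rho^0(y-\eta|z|n)$, which tends to $\Delta$. We have $\eta\nabla\tilde\rho_i=\Delta_i^\eta\,\partial_zs\,n+O(\eta)$ and $\tilde\rho_i\ge s(1-s)|\Delta^\eta_i|$. Therefore
\[
\eta^2|\nabla u_i|^2\le\frac{\eta^2|\nabla\tilde\rho_i|^2}{\max(\tilde\rho_i,\eta)}\le C\big(|\Delta_i^\eta|\,(\partial_z\theta)^2+\eta\big).
\]
Where $\rho_i(s)>0$, the left side tends to $\Delta_i^2(\partial_zs)^2/(4\rho_i(s))$. Elsewhere either $\Delta_i=0$ or $s\in\{0,1\}$, and the right side tends to zero a.e.

By dominated convergence, the layer contributes $\int_\Gamma[J+\tau(\Delta\cdot\bar b)\zeta]\,dy$. By (\ref{trial}) this is at most
\[
\Psi(\kappa,\tau)-\tfrac12\tau^2\int_\Gamma\frac{\ell\,(e\cdot\bar b)^2}{|\nabla\xi|}\,dy+2\alpha .
\]
Adding step (5) and letting $\alpha\to0$ proves (\ref{main}).

(7) \emph{Observables.} A ground state at $t$ is a trial state at $t\pm\alpha\eta$, so $E(\eps,t\pm\alpha\eta)\le E(\eps,t)\pm\alpha\eta I[\rho]$. Insert (\ref{main}) and use that $\partial_t\Psi$ is $\chi_*$-Lipschitz in $t$. This gives the first formula in (\ref{obs}) up to an error $C\alpha\eta+o(\eta)/\alpha$, for every $\alpha>0$.

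Finally, (\ref{cost}) with a larger $C_0$ gives $\eta\int(|v|+|v|^2)\le\int U+C\eta^2$. By (\ref{id}) and (\ref{main}), $\int U\le C\eta^2$.
\end{proof}

The dimension of space was used only in the relation between $\eps$ and $N$. The Theorem therefore also holds in the plane.

\section{Singular points without buoyancy}

Condition (A2) fails in particular when $\xi\equiv0$. For two species in a common trap, this requires $c_{11}=c_{22}$. The behavior is then different.

\begin{proposition}\label{first}
Assume (A1), and suppose that the ground state at $\eps=t=0$ is not unique. Then $\xi\equiv0$. The infimum $I_-$ and the supremum $I_+$ of $I$ over these ground states are different, and as $(\eps,t)\to0$,
\begin{equation}
E(\eps,t)=E_c+\min(I_-t,\ I_+t)+o(t)+O(\eps^2\ln(1/\eps)).
\end{equation}
\end{proposition}

\begin{proof}
By Feature I, two ground states can differ only where $\xi=0$. Since $\xi$ is a polynomial, it vanishes identically. The ground states are then $\rho^-+s(x)\Delta$, where $0\le s\le1$ and $\int s\ell$ has a fixed value strictly between $0$ and $\int\ell$. Along the segment joining two of them, $I$ is quadratic with nonzero leading coefficient, because $e\cdot Be\ne0$. Hence $I_-<I_+$.

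For the lower bound, drop the kinetic energy. A TFA minimizer at $t$ has $\int W=O(t)$. Its distance to $M(h(x))$ thus tends to zero in $L^1$ and $L^2$, by the continuity of $\rho^\pm$ and the growth of $W$. The nearest points of $M(h(x))$ violate the constraint on $\int s\ell$ by $o(1)$, which is repaired by mixing $s$ with the constant $0$ or $1$. So $I$ lies within $o(1)$ of $[I_-,I_+]$, while the energy is at least $E_c+tI$.

For the upper bound, choose a smooth $s=\sin^2\theta$ that satisfies the constraint and nearly attains the relevant $I_\pm$. Put $u_i^\pm=\min\big((\rho_i^\pm)^{1/2},\rho_i^\pm/\eps\big)$. The functions $\rho_i^\pm$ are Lipschitz, compactly supported and piecewise quadratic, so almost all their positive level sets have uniformly bounded area. The coarea formula gives $\int|\nabla u_i^\pm|^2=O(\ln(1/\eps))$.

Now normalize $u_i=[\cos^2\theta\,(u_i^-)^2+\sin^2\theta\,(u_i^+)^2]^{1/2}$. Its density is within $O(\eps^2)$ of the chosen ground state. Its kinetic energy is at most $C\eps^2\ln(1/\eps)+C_\theta\eps^2$, with $C$ independent of $\theta$. Improving the choice of $\theta$ slowly as $\eps\to0$ completes the proof.
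\end{proof}

\section{Examples with K=2 and K=3}

In both examples $t$ is added to $c_{12}$, so that $I=\int\rho_1\rho_2$ is the overlap.

\medskip\noindent(1) Example 1: the binary mixture.

Let $t=c_{12}-\sqrt{c_{11}c_{22}}$. Suppose that $V_1/\sqrt{c_{11}}-V_2/\sqrt{c_{22}}$ has one sign and is not identically zero. This includes any common trap with $c_{11}\ne c_{22}$.

Condition (A1) is automatic. At each point of the cloud off $Q$, only the species with the larger $h_i/\sqrt{c_{ii}}$ is present. If $e\cdot\mu$ were zero, one species would be absent altogether. So (A2) holds, and (A3) follows. The cloud is connected and contains both species, so $\Gamma$ is not empty.

On $\Gamma$, with $n_i=h_i/c_{ii}$,
\[
\beta=n_1n_2,\qquad f=|n_1\nabla V_1-n_2\nabla V_2|,\qquad a(s)=\frac{(1-s)n_1}{8m_1}+\frac{s\,n_2}{8m_2}.
\]
Here $I_c=0$, and the choice $\delta=0$ in (\ref{chi}) shows that $\chi=0$. The Theorem gives
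\begin{equation}
E=E_c+\eps^{4/3}\Phi(t/\eps^{2/3})+o(\eta^2),\qquad \int\rho_1\rho_2=\eps^{2/3}\Phi'(t/\eps^{2/3})+o(\eta).
\end{equation}
At the threshold the overlap is of exact order $\eps^{2/3}=N^{-4/15}$, although it vanishes under the TFA. Since $\rho_1\rho_2\le C(|v|+|v|^2)$, the density estimate in (\ref{obs}) is sharp. In the plane it improves the threshold rate $\eps^{1/2}$ of \cite{gm} to $\eps^{2/3}$.

Optimizing (\ref{two}) at $\lambda=0$ gives
\[
\tfrac32(3a_1^2f)^{1/3}\le F_y(1,0)\le\tfrac32(\pi^2a_2^2f/3)^{1/3}.
\]
For a linear function $a$ we have $a_1\ge\frac89a_2$. Therefore
\begin{equation}
\Phi(0)=C_*\int_\Gamma(a_2^2f)^{1/3}dy,\qquad 2\le C_*\le2.231 .
\end{equation}
The lower value becomes $2.163$ when $a$ is constant in $s$.

\medskip\noindent(2) Example 2: hidden criticality.

With $r=|x|$, take $m_i=1$ and
\[
G=\begin{pmatrix}1&1&1/2\\1&1&3/4\\1/2&3/4&1\end{pmatrix},\qquad V=(2,1,4)\,r^2,\qquad\mu=(3,2,2).
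\]
Then $\det G=-1/16$. Only the sub-matrix of species 1 and 2 is singular, with $e=(1,-1,0)/\sqrt2$.

For $r<1$, every local ground state has $w_2=w_1+1-r^2+\rho_3/4>0$, so (A1) holds with $T=\{1,3\}$. For $r\ge1$ we have $h_3<0$, hence $w_3>0$, and (A1) holds with $T=\{1,2\}$. The local ground state is
\[
\rho^0=\begin{cases}(8/3,\ 0,\ 2/3-4r^2),&r^2<1/6,\\ (3-2r^2,\ 0,\ 0),&1/6<r^2<1,\\ (0,\ 2-r^2,\ 0),&1<r^2<2,\end{cases}
\]
and it vanishes beyond. Conditions (A2) and (A3) are read off directly. Choosing $\nu=\int\rho^0$ makes $\rho^0$ the ground state.

The wall is the unit sphere, with $\beta=1$, $f=2$ and $a=1/8$. Thus $\chi=0$, $\chi_*=2\pi/3$ and $8.56<\Phi(0)<8.84$. The scaling function is exactly that of a binary mixture with the same wall.

\section{Common features of the state-transitions}

The results may be summarized as follows, with $\Gamma$ taken to be nonempty in (ii)--(iv).

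(i) Only singular points of positive semidefinite sub-matrices can be reached by a domain of the ground state. A TFA solution that keeps a domain occupied by $\sigma$ after $G_\sigma$ has become indefinite is no longer a ground state. The ground-state energy is concave in $t$, so the energy jump reported in \cite{lhb,lhb3} cannot belong to it.

(ii) Under (A1)--(A3), the transition is of second order in the TFA. The densities change by $O(|t|)$ in $L^1$. The susceptibility $-dI/dt$ at $t=0$ equals $\chi+\chi_*$ on the miscible side and $\chi$ on the other side. The diverging slopes found in \cite{lhb} correspond to the minimizer in (\ref{F0}), which mixes the two phases only in a shell of thickness $2\beta|t|/f$.

(iii) The kinetic energy rounds this transition over the window $|t|\sim\eps^{2/3}=N^{-4/15}$. In oscillator units, the total energy at the singular point is
\[
E_cN^{7/5}+\Phi(0)N^{13/15}+o(N^{13/15}).
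\]
By (\ref{prop}), the curvature of the scaling function stays between its two TFA values. By (\ref{tails}), $\Phi$ joins the miscible TFA energy to the square-root interface tension of \cite{ao,bar}.

(iv) Criticality and hidden criticality have the same exponents and the same wall problem (\ref{J}). Species with $e_i=0$ affect $\Phi$ only through the position of the wall and the densities on it.

(v) Under (A1), a jump of the ground state at $t=0$ requires a degenerate TFA minimum, and hence the absence of buoyancy, $\xi\equiv0$. The transition is then of first order. By Proposition~\ref{first} and concavity, $I$ tends to $I_\mp$ for $t\gtrless0$ as soon as $N^{-4/5}\ln N\ll|t|\ll1$.

These statements are made within Gross-Pitaevskii theory. The scaling law controls the energy and its first derivative in $t$, with no rate for the remainders. It does not cover kernels of dimension two or more, the exceptional values of $\mu$ excluded by (A2) and (A3), or clouds that already contain an ordinary domain wall at $t=0$.

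\begin{thebibliography}{99}
\bibitem{ho} T.-L. Ho and V. B. Shenoy, Phys. Rev. Lett. \textbf{77}, 3276 (1996).
\bibitem{ao} P. Ao and S. T. Chui, Phys. Rev. A \textbf{58}, 4836 (1998).
\bibitem{ru} D. C. Roberts and M. Ueda, Phys. Rev. A \textbf{73}, 053611 (2006).
\bibitem{lhb} Y. M. Liu, Y. Z. He and C. G. Bao, arXiv:1710.10449.
\bibitem{lhb3} Y. M. Liu, Y. Z. He and C. G. Bao, arXiv:1707.00235.
\bibitem{ans} A. Aftalion, B. Noris and C. Sourdis, arXiv:1403.4695.
\bibitem{gallo} C. Gallo, arXiv:1407.4974.
\bibitem{gr} M. Goldman and J. Royo-Letelier, arXiv:1401.1727.
\bibitem{gm} M. Goldman and B. Merlet, arXiv:1505.07234.
\bibitem{cps} A. Contreras, D. E. Pelinovsky and V. Slastikov, Calc. Var. \textbf{61}, 164 (2022).
\bibitem{bar} R. A. Barankov, Phys. Rev. A \textbf{66}, 013612 (2002).
\bibitem{lee} K. L. Lee, N. B. J{\o}rgensen, I-K. Liu, L. Wacker, J. J. Arlt and N. P. Proukakis, arXiv:1604.08063.
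\bibitem{bis} R. N. Bisset, R. M. Wilson and C. Ticknor, Phys. Rev. A \textbf{91}, 053613 (2015).
\bibitem{suz} N. Suzuki, H. Takeuchi, K. Kasamatsu, M. Tsubota and H. Saito, arXiv:1009.1740.
\bibitem{dps} F. Dalfovo, L. Pitaevskii and S. Stringari, Phys. Rev. A \textbf{54}, 4213 (1996).
\bibitem{mod} L. Modica, Arch. Rational Mech. Anal. \textbf{98}, 123 (1987).
\bibitem{ap} R. J. Aumann and M. Perles, J. Math. Anal. Appl. \textbf{11}, 488 (1965).
\bibitem{au} R. J. Aumann, J. Math. Anal. Appl. \textbf{12}, 1 (1965).
\bibitem{car} E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz and R. Marra, arXiv:0706.0133.
\end{thebibliography}

\end{document}
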